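\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hmargin=.9in,vmargin=.9in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\da}{\hspace{-2pt}\downarrow}
\newcommand{\lf}{\lfloor}
\newcommand{\rf}{\rfloor}
\newcommand{\cL}{{\cal L}}
\newcommand{\sP}{\#\mathsf{P}}

\begin{document}

\title{The $m$-Factorization Theorem for arbitrary boards\\ and the size of $m$-level rook classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Barrese, Loehr, Remmel, and Sagan showed that the $m$-level rook polynomial of a Ferrers board is a product of linear factors determined by the column lengths. We extend their theorem to arbitrary boards: the product always gives a lower bound for the rook numbers, and it is exact if and only if the board avoids a certain $2\times2$ configuration. The boards avoiding it form the largest minor-closed class on which the polynomial factors. We then settle the problem of counting the Ferrers boards in an $m$-level rook equivalence class. We express this number as a positive sum of products of multinomial coefficients, and prove that computing it is $\sP$-complete for every fixed $m\ge2$, although it is a single product when $m=1$. We also determine which Ferrers boards have nonnegative $p,q$-hit numbers.
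\end{abstract}

\section{Introduction}

Goldman, Joichi, and White~\cite{gjw} discovered that the rook polynomial of a Ferrers board, written in the falling factorial basis, has integer roots. They used these roots to count the boards with given rook numbers. This paper determines how far both results extend to $m$-level rook placements. We begin with the definitions.

A \emph{board} is a finite set $B$ of unit cells in the first quadrant. It comes with a number $n$ of columns, some of which may be empty. If $0\le b_1\le\dots\le b_n$, then the \emph{Ferrers board} $(b_1,\dots,b_n)$ has the lowest $b_j$ cells in column $j$. Fix a positive integer $m$, and call rows $(i-1)m+1,\dots,im$ the \emph{$i$th level}. An \emph{$m$-level rook placement} is a set of cells of $B$, called rooks, lying in distinct columns and distinct levels. Let $r_{k,m}(B)$ count the placements with $k$ rooks, and put
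$$
R_m(B;x)=\sum_{k=0}^n r_{k,m}(B)\,x\da_{n-k,m},
\qquad\text{where}\qquad
x\da_{k,m}=x(x-m)\cdots(x-(k-1)m).
$$

Write $b=\lf b\rf_m+\rho_m(b)$, where $m$ divides $\lf b\rf_m$ and $0\le\rho_m(b)<m$. A \emph{zone} of a Ferrers board is a maximal interval $z$ of indices on which $\lf b_j\rf_m$ is constant, and $\rho_m(z)=\sum_{j\in z}\rho_m(b_j)$. The board is \emph{singleton} if no zone has two columns with nonzero remainder. The \emph{roots} of $(b_1,\dots,b_n)$ are
$$
\zeta_j=\begin{cases}
(j-1)m-\lf b_j\rf_m-\rho_m(z)&\text{if $j$ is the largest index of a zone $z$,}\\
(j-1)m-\lf b_j\rf_m&\text{otherwise.}
\end{cases}
$$
The following theorem of Barrese, Loehr, Remmel, and Sagan had been proved for $m=1$ in~\cite{gjw}, and for singleton boards by Briggs and Remmel~\cite{br}.

\begin{thm}[$m$-Factorization Theorem {\cite[Theorem 2.1]{blrs}}]\label{mft}
Every Ferrers board $B=(b_1,\dots,b_n)$ satisfies $R_m(B;x)=\prod_{j=1}^n(x-\zeta_j)$.\qed
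\end{thm}

Two boards are \emph{$m$-level rook equivalent} if they have the same numbers $r_{k,m}$. The \emph{class} of a Ferrers board is the set of Ferrers boards equivalent to it, where boards differing only by empty columns are identified. To discuss class sizes, we write multinomial coefficients as
$$
\langle k_1,k_2,\dots\rangle=\frac{(k_1+k_2+\cdots)!}{k_1!\,k_2!\cdots}.
$$
By convention, $\langle-1,k_2,k_3,\dots\rangle$ is $1$ if $k_2=k_3=\dots=0$, and is $0$ otherwise.

\begin{thm}[{\cite[Theorem 5.2]{blrs}}]\label{single}
Pad a singleton board $B$ with empty columns until it has $|B|+1$ columns, and let $\nu_a$ be the multiplicity of $a$ among its roots. The class of $B$ contains exactly
$$
\prod_{h\ge1}\langle\nu_{m(h-1)}-1,\ \nu_{m(h-1)+1},\dots,\nu_{mh}\rangle
$$
singleton boards.\qed
\end{thm}

When $m=1$ this is the formula of~\cite{gjw} for the whole class. Counting the whole class for $m\ge2$ was posed as an open problem in~\cite[Section 9.1]{blrs} and again in~\cite[Section 6]{blrs2}. A related question appears in~\cite{bar}.

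In the next section we remove the Ferrers hypothesis from Theorem~\ref{mft}. We prove an inequality valid for every board, find all cases of equality, and show that no larger minor-closed class of boards has a factorization theorem. In Section~\ref{enum} we give a formula for the size of every class, in which the product of Theorem~\ref{single} is one term of a sum. In Section~\ref{hard} we prove that the class size is $\sP$-complete for each fixed $m\ge2$. So no formula that can be evaluated in polynomial time exists, unless the permanent can also be evaluated in polynomial time. Section~\ref{hit} answers the questions on hit numbers in~\cite[Section 9.3]{blrs}, and the final section lists what remains open.

\section{The $m$-Factorization Theorem for arbitrary boards}\label{all}

The \emph{matrix} of a board $B$ has as its entry $a_{ij}\in\{0,\dots,m\}$ the number of cells of $B$ in level $i$ and column $j$. It determines the rook numbers, since
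\begin{equation}\label{per}
r_{k,m}(B)=\sum a_{i_1j_1}\cdots a_{i_kj_k},
\end{equation}
summed over $j_1<\dots<j_k$ and distinct $i_1,\dots,i_k$. Let $b_j$ be the number of cells in column $j$. Permuting columns does not affect~\eqref{per}, so we assume $b_1\le\dots\le b_n$ and let $F(B)$ be the Ferrers board $(b_1,\dots,b_n)$.

A \emph{switch} of $B$ consists of distinct levels $i,i'$ and distinct columns $j,j'$ with
$$
a_{ij}>0,\qquad a_{i'j'}>0,\qquad a_{ij'}<m,\qquad a_{i'j}<m.
$$
Call $B$ \emph{nested} if it has no switch. Ferrers boards are nested, because a column which meets a level fills all the lower ones.

For $u\in\{0,\dots,m\}^t$, let $|u|$ be the sum of its entries. Let $u^*$ be the vector of the form $(m,\dots,m,\rho,0,\dots,0)$ in $\{0,\dots,m\}^t$ with the same sum.

\begin{lem}\label{dot}
If $u,v\in\{0,\dots,m\}^t$, then $u\cdot v\le u^*\cdot v^*$. Equality holds if and only if the matrix with columns $u,v$ has no switch.
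\end{lem}
\begin{proof}
Let $I=\{i:u_i>0,\ v_i<m\}$ and $I'=\{i:v_i>0,\ u_i<m\}$. There is no switch exactly when $I=\emptyset$, or $I'=\emptyset$, or $I=I'$ has one element.

We first prove the inequality and show that equality excludes a switch. By symmetry assume $|u|\le|v|$. If some multiple of $m$ lies weakly between $|u|$ and $|v|$, then $u\cdot v\le m|u|=u^*\cdot v^*$, and equality forces $I=\emptyset$.

Otherwise $|u|=cm+\rho$ and $|v|=cm+\rho'$ with $0<\rho\le\rho'<m$. Permute the coordinates so that $v$ is weakly decreasing, and let $U_i$ and $V_i$ be the partial sums of $u$ and $v$. Then
$$
u\cdot v\le u^*\cdot v=(m-\rho)V_c+\rho V_{c+1}\le(m-\rho)cm+\rho|v|=u^*\cdot v^*.
$$
Equality forces $V_c=cm$ and $V_{c+1}=|v|$, that is, $v=v^*$. In that case $u\cdot v=(m-\rho')U_c+\rho'U_{c+1}$, and equality likewise forces $u=u^*$. Hence $I=I'=\{c+1\}$.

Conversely, suppose there is no switch. If $I=\emptyset$, then $u\cdot v=m|u|\ge u^*\cdot v^*$, and the case $I'=\emptyset$ is symmetric. If $I=I'=\{i\}$, then in every other coordinate $u$ and $v$ are both $0$ or both $m$. So a single permutation carries $u$ to $u^*$ and $v$ to $v^*$.
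\end{proof}

\begin{thm}\label{main}
Let $B$ be any board with $n$ columns, and let $\zeta_1,\dots,\zeta_n$ be the roots of $F(B)$. Then $r_{k,m}(B)\ge r_{k,m}(F(B))$ for all $k$. In other words,
$$
R_m(B;x)-\prod_{j=1}^n(x-\zeta_j)
$$
has nonnegative coefficients in the basis $x\da_{k,m}$. Moreover, the following are equivalent:
\begin{enumerate}
\item[(i)] $R_m(B;x)=\prod_{j=1}^n(x-\zeta_j)$;
\item[(ii)] $r_{2,m}(B)=r_{2,m}(F(B))$;
\item[(iii)] $B$ is nested.
\end{enumerate}
\end{thm}
\begin{proof}
Given levels $i<i'$, put $w_j=(a_{ij},a_{i'j})$. To \emph{pour} level $i'$ into level $i$ is to replace every $w_j$ by $w_j^*$. Fix a placement of rooks outside these two levels, and let $J$ be the set of columns it leaves free. The numbers of ways to add zero, one, or two rooks in the two levels are
\begin{equation}\label{three}
1,\qquad\sum_{j\in J}|w_j|,\qquad\sum_{\{j<j'\}\subseteq J}\bigl(|w_j|\,|w_{j'}|-w_j\cdot w_{j'}\bigr).
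\end{equation}
Pouring preserves the first two numbers and, by Lemma~\ref{dot}, does not increase the third. So it does not increase any rook number.

A pouring which changes the matrix decreases $\sum_{i,j}i\,a_{ij}$. After finitely many pourings we therefore reach a matrix fixed by all of them, and this is the matrix of $F(B)$. The inequality follows, and Theorem~\ref{mft} gives its restatement.

If $u^1,\dots,u^n$ are the columns of the matrix of $B$, then $r_{2,m}(B)=\sum_{j<j'}(b_jb_{j'}-u^j\cdot u^{j'})$. The columns for $F(B)$ are the $(u^j)^*$, so (ii) and (iii) are equivalent by Lemma~\ref{dot}. Also (i) implies (ii) by Theorem~\ref{mft}.

Finally assume (ii). Then none of the pourings leading from $B$ to $F(B)$ changes $r_{2,m}$. By~\eqref{three}, a pouring decreases $r_{2,m}$ by $\sum_{j<j'}(w_j^*\cdot w_{j'}^*-w_j\cdot w_{j'})$. The summands are nonnegative, so they all vanish. Hence the numbers~\eqref{three} are unchanged for every $J$. Thus $B$ and $F(B)$ have the same rook numbers, which gives (i).
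\end{proof}

To illustrate, let $m=2$ and let the matrix of $B$ have columns $(1,1,0)$, $(2,2,1)$, and $(2,2,1)$. This board is nested. Its first column partly fills two levels, so no permutation of levels and columns gives the matrix of a Ferrers board. Its rook numbers are $1,12,28,8$, and $R_2(B;x)=(x+2)^3$, as predicted by $F(B)=(2,5,5)$.

When $m=1$, a nested board is just a Ferrers board with its rows and columns permuted, and the inequality for $k=n$ is Ostrand's bound~\cite{ost} for systems of distinct representatives. Pouring is an $m$-level version of the compression used for matchings in graphs; see, for example, Keough and Radcliffe~\cite{kr}.

One might hope that a different product would work for more boards. A \emph{minor} of $(B,m)$ is a pair $(B',d)$ with $1\le d\le m$, where $B'$ is obtained by keeping some columns, some levels, and $d$ rows from each kept level. These groups of $d$ rows are the levels of $B'$. Minors of Ferrers boards are Ferrers boards, so Theorem~\ref{mft} concerns a minor-closed class. The next result identifies the largest such class.

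\begin{thm}\label{minor}
For any board $B$, the following are equivalent:
\begin{enumerate}
\item[(i)] $B$ is nested;
\item[(ii)] $R_d(B';x)$ has only integer roots for every minor $(B',d)$ of $(B,m)$;
\item[(iii)] $R_d(B';x)$ has only real roots for every minor $(B',d)$ of $(B,m)$.
\end{enumerate}
\end{thm}
\begin{proof}
A switch in a minor gives a switch in $B$. So (i) implies (ii) by Theorem~\ref{main}, and clearly (ii) implies (iii).

Now suppose $B$ has a switch, and keep only its levels $i,i'$ and columns $j,j'$. If $m=1$, this minor has polynomial $x^2+x+1$. If $m\ge2$, keep two rows of level $i$ which between them contain a cell of $B$ in column $j$ and a cell outside $B$ in column $j'$. Do the same in level $i'$ with the columns interchanged. The resulting minor has polynomial
$$
x(x-2)+(\alpha+\beta+\gamma+\delta)x+\alpha\delta+\beta\gamma,
\qquad\alpha,\delta\in\{1,2\},\quad\beta,\gamma\in\{0,1\}.
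$$
If $\beta=\gamma=1$, the discriminant is $(\alpha-\delta)^2-4<0$. Otherwise it is at most
$$
(\alpha+\delta-1)^2-4\alpha\delta=(\alpha-\delta)^2-2(\alpha+\delta)+1<0.
$$
So (iii) fails in every case.
\end{proof}

The minors cannot be left out of this statement. In fact, having integer roots does not by itself exclude any minor.

\begin{prop}\label{univ}
Every pair $(B',d)$ is a minor of some $(B,m)$ for which $R_m(B;x)$ has only integer roots.
\end{prop}
\begin{proof}
Let $B'$ have $n$ columns and lie in the first $t$ levels, where $t>2n$. For a real $t\times n$ matrix $A=(a_{ij})$, define $r_k(A)$ by the sum in~\eqref{per} and put $\Pi_A(x)=\sum_k r_k(A)\,x\da_{n-k,1}$. Let $A_0$ be $A$ without its last row, and let $A_j$ be $A_0$ without column $j$. Expanding along the last row gives
\begin{equation}\label{row}
\Pi_A=\Pi_{A_0}+\sum_{j=1}^na_{tj}\Pi_{A_j}.
\end{equation}

First let $A$ be the $0,1$ matrix of the Ferrers board $(2,4,\dots,2n)$. Theorem~\ref{mft} with $m=1$ gives
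$$
\Pi_A=\prod_{i=1}^n(x+i+1)\qquad\text{and}\qquad\Pi_{A_j}=\prod_{i<j}(x+i+1)\prod_{i>j}(x+i+2).
$$
So $\Pi_A$ has distinct real roots. At $x=-j-1$ we have $\Pi_{A_j}\ne0$, while $\Pi_{A_{j'}}=0$ for $j'>j$. So $\Pi_{A_1},\dots,\Pi_{A_n}$ form a basis for the polynomials of degree less than $n$.

Both properties survive small perturbations, so some rational matrix $A$ with all entries in $(0,1)$ has them. By~\eqref{row}, a small rational change in its last row moves the roots of $\Pi_A$ to nearby rational numbers, keeping all entries in $(0,1)$.

Choose $m$ so that every $ma_{ij}$ is an integer between $d$ and $m-d$. Copy $B'$ into the first $d$ rows of the levels, and add cells in the other rows to obtain a board $B$ with matrix $mA$. Then $R_m(B;x)=m^n\Pi_A(x/m)$ is monic with integer coefficients and rational roots, so its roots are integers.
\end{proof}

\section{Enumeration of Ferrers boards}\label{enum}

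Let $B$ be a Ferrers board padded to have $N>|B|$ columns. Its roots are then nonnegative. This is clear when $b_j=0$. When $b_j>0$, the last $N-j$ columns are nonempty, so the amount subtracted from $(j-1)m$ in $\zeta_j$ is at most $b_1+\dots+b_j\le|B|-(N-j)\le j-1$.

Every board in the class of $B$ has $|B|$ cells, and so can also be written with $N$ columns. By Theorem~\ref{mft}, the class consists of the Ferrers boards with $N$ columns having the same multiset of roots as $B$.

We will encode these boards as walks on the integers, which we call \emph{heights}. The space between heights $j$ and $j+1$ is \emph{gap $j$}. Let $\Lambda$ be the set of nonempty partitions with all parts in $\{1,\dots,m-1\}$. Write $\ell(\lambda)$ for the number of parts of $\lambda$ and $|\lambda|$ for their sum. The steps available at height $h$, together with their \emph{labels}, are as follows.
\begin{itemize}
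\item The step $D$ goes to $h-1$ and has no label.
\item The step $U$ goes to $h+1$ and has label $mh$.
\item For $\lambda\in\Lambda$, the step $S_\lambda$ goes to $h'=h+\ell(\lambda)-1$. It has the labels $mj$ for $h\le j<h'$, and also a \emph{final label} $mh'-|\lambda|$.
\end{itemize}
Thus a walk has one label $mj$ for each upward crossing of gap $j$, and one final label for each $S$-step. An \emph{excursion} is a walk which ends at its starting height and never goes below it.

\begin{lem}\label{walk}
Let $\nu$ be a multiset of $N$ nonnegative integers. The Ferrers boards with $N$ columns and root multiset $\nu$ are in bijection with the excursions from $0$ with label multiset $\nu$.
\end{lem}
\begin{proof}
Given such a board, write a block of steps for each $i=1,\dots,N$. The block begins with one $U$ for each column of length $(i-1)m$. It ends with $S_\lambda$, where $\lambda$ consists of the remainders of the columns with $(i-1)m<b_j<im$, or with $D$ if there are no such columns. Since $\zeta_N\ge0$ we have $b_N<Nm$, so every column is used.

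A block which uses $k$ columns changes the height by $k-1$. Hence the walk returns to $0$. Also, if the zone $\{s,\dots,t\}$ has $\lf b_s\rf_m=(i-1)m$, then its block starts at height $(s-1)-(i-1)$, and so has labels $\zeta_s,\dots,\zeta_t$. The walk cannot go below $0$, since on returning it would produce the label $-m$.

Conversely, an excursion does not end with $U$, so it splits uniquely into blocks of this form. These describe a Ferrers board with one column for each label. Since the total change in height is zero, there are $N$ blocks. The two constructions are inverse to each other.
\end{proof}

A \emph{jump} is a pair $(h,\lambda)$ with $h\ge0$, $\lambda\in\Lambda$, and $\ell(\lambda)\ge2$, regarded as the step $S_\lambda$ from height $h$. A board is singleton exactly when its walk has no jumps. Let $\nu_a$ be the multiplicity of $a$ in $\nu$. Given a finitely supported function $e$ from jumps to nonnegative integers, define
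\begin{align*}
\nu^e_a&=\nu_a-\sum_{m(h+\ell(\lambda)-1)-|\lambda|=a}e(h,\lambda)&&(a\in\mathbb Z),\\
u^e_j&=\nu^e_{mj}-\sum_{h\le j<h+\ell(\lambda)-1}e(h,\lambda)&&(j\ge0),
\end{align*}
where both sums are over jumps. Call $e$ \emph{admissible} if all these numbers are nonnegative. There are only finitely many admissible $e$. We write $e(h,\cdot)$ for the list of the values $e(h,\lambda)$ as $\lambda$ varies.

\begin{thm}\label{count}
Let $B$ be any Ferrers board, padded to have more than $|B|$ columns, and let $\nu$ be its multiset of roots. The number of Ferrers boards in the class of $B$ is
$$
\sum_{e\ \mathrm{admissible}}\bigl\langle u_0^e,\ e(0,\cdot)\bigr\rangle
\prod_{h\ge1}\bigl\langle\nu^e_{m(h-1)}-1,\ \nu^e_{m(h-1)+1},\dots,\nu^e_{mh-1},\ u^e_h,\ e(h,\cdot)\bigr\rangle.
$$
\end{thm}
\begin{proof}
We count the excursions with labels $\nu$ in which each jump $(h,\lambda)$ occurs $e(h,\lambda)$ times. After the final labels of the jumps are removed, $\nu_a^e$ copies of $a$ remain. So gap $j$ is crossed $\nu^e_{mj}$ times in each direction. It follows that the steps from height $h\ge1$, other than jumps, are
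$$
\nu^e_{m(h-1)}\text{ copies of }D,\qquad u^e_h\text{ copies of }U,\qquad\nu^e_{mh-r}\text{ copies of }S_{(r)}\quad(0<r<m).
$$
At height $0$ there are only the jumps and $u_0^e$ copies of $U$. In particular, $e$ must be admissible.

An excursion is determined by listing, for each height, the steps taken from it in order. If $h\ge1$ and the list at $h$ is nonempty, then it ends with $D$, because a descent to $0$ cannot skip $h$. The summand for $e$ counts the systems of lists with this property.

It remains to show that each such system comes from an excursion. We use the last-exit argument of van Aardenne-Ehrenfest and de Bruijn~\cite{best}. Start at $0$ and follow the lists for as long as possible. The listed steps cross each gap equally often in both directions, so as many enter each height as leave it. Hence we can only stop at $0$, with its list exhausted. If the list at $h$ is exhausted, then all steps entering $h$ have been used. The list at $h+1$ is empty or ends with such a step, so it is exhausted too. By induction every step is used.
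\end{proof}

The term $e=0$ is the product in Theorem~\ref{single}. For an example with other terms, take $m=2$ and $B=(0,0,0,0,4)$, whose roots are $0,2,4,6,4$. The term $e=0$ equals $2$ and counts the boards $(4)$ and $(2,2)$. The other admissible functions select the single jump $(2,(1,1))$ or the single jump $(1,(1,1,1,1))$. Each contributes $1$, accounting for the boards $(1,1,2)$ and $(1,1,1,1)$.

\section{The complexity of class sizes}\label{hard}

It is natural to ask whether the sum in Theorem~\ref{count} can be replaced by a product, a determinant, or any other expression that can be evaluated quickly. The next theorem says that it cannot, unless $\mathsf{FP}=\sP$. We take the input to be the list of cells of the board, so the hardness does not come from writing large numbers in binary.

\begin{thm}\label{sharp}
Fix $m\ge2$. Computing the number of Ferrers boards which are $m$-level rook equivalent to a given Ferrers board is $\sP$-complete under polynomial-time Turing reductions.
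\end{thm}

The problem is in $\sP$, since one can test whether a partition of $|B|$ lies in the class of $B$ by comparing roots. For hardness we reduce from counting perfect matchings in bipartite graphs, which is $\sP$-complete by Valiant's theorem~\cite{val}. We will construct boards $B_M$ whose class sizes are the values of a polynomial in $M$, recover this polynomial by interpolation as in~\cite{val2}, and read off the number of matchings from its constant term.

\subsection{Numerical matchings}

Let $G$ be a bipartite graph with $E$ edges, each side of which is indexed by $\{1,\dots,r\}$. We may assume that $r\ge2$ and that no vertex is isolated, so $E\ge2$. Form three multisets of size $E$.
\begin{itemize}
\item For each left vertex $u$, put one copy of $2u-1$ and $\deg u-1$ copies of $2u$ in $X$.
\item For each right vertex $v$, put one copy of $2rv+1$ and $\deg v-1$ copies of $2rv$ in $Y$.
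\item For each edge $(u,v)$, put $2u+2rv$ in $Z$.
\end{itemize}
All the elements lie between $1$ and $C=2r(r+1)$. The elements of $Z$ are distinct, $1$ occurs exactly once in $X$, and $\sum X+\sum Y=\sum Z$.

A \emph{numerical matching} is a set of $E$ triples $(x,y,z)$ with $x+y=z$ whose coordinates make up $X$, $Y$, and $Z$; compare~\cite{gj}. For $z=2u+2rv$, the only choices of $(x,y)$ are $(2u,2rv)$ and $(2u-1,2rv+1)$. The multiplicities are correct exactly when the edges making the second choice cover each vertex once. So numerical matchings are in bijection with perfect matchings of $G$.

We now convert these numbers into heights. Put $L=2mC$ and
$$
s_x=1+m(m-1)(x-1),\qquad t_y=1+m(y+L),\qquad h_z=1+(m-1)(z+L-1).
$$
Let $h^-=h_1$, $h^+=h_C$, and $H=\max_{y\in Y}t_y$. For $x\in X$, $y\in Y$, and $z\in Z$ we have
\begin{gather}
1\le s_x<h^-\le h_z\le h^+<t_y\le H,\label{order}\\
(m-1)t_y+s_x-1=mh_{x+y}-1.\label{add}
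\end{gather}
In addition, for any integer $t$,
\begin{equation}\label{sep}
(m-1)t+s_x-1>m(h^--1)\quad\text{implies}\quad t>h^+.
\end{equation}
Indeed, the hypothesis gives $t>m(L-C+1)=h^++2m+C-2$.

We record a multiset of labels by the sum of $w^a$ over its elements $a$. For integers $s<t$ and $a$, define
$$
\Delta(s,t,a)=\sum_{j=s}^{t-1}w^{mj}+w^a-\sum_{h=s}^tw^{mh-1}.
$$
List $X$, $Y$, and $Z$ in any order, and call $(s_{x_i},t_{y_i},mh_{z_i}-1)$, for $1\le i\le E$, the \emph{reference triples}. Let $\Delta^*$ be the sum of $\Delta$ over these triples. It does not depend on the orders chosen, because $\Delta(s,t,a)$ is a sum of functions of $s$, $t$, and $a$ separately.

The intervals $[s_{x_i},t_{y_i}]$ all contain $[h^-,h^++1]$, one of them starts at $1$, and one ends at $H$. Since the $h_z$ are distinct and $E\ge2$, the polynomial $\Delta^*$ has the following properties.
\begin{enumerate}
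\item[(a)] For $1\le j<H$, the coefficient of $w^{mj}$ lies between $1$ and $E$.
\item[(b)] For $1\le h\le H$, the coefficient of $w^{mh-1}$ lies between $-E$ and $-1$.
\item[(c)] There are no other terms.
\item[(d)] Both $\Delta^*$ and its derivative vanish at $w=1$.
\end{enumerate}
For (d), note that at $w=1$ the polynomial $\Delta(s,t,a)$ has value $0$ and derivative $a-((m-1)t+s-1)$. By~\eqref{add}, these derivatives add up to $m(m-1)(\sum Z-\sum X-\sum Y)=0$.

\subsection{Interpolation}

Let $K\ge0$ be an integer to be chosen shortly, and set
$$
\cL_M=\sum_{j=-K}^0w^{mj}+\Delta^*-w^{m-1}+M\sum_{h=1}^Hw^{mh-1}.
$$
Put $M_0=EH+E+1$. For $M\ge M_0$, let $f(M)$ be the number of excursions from $-K$ with labels $\cL_M$. Adding $K$ to all heights adds $mK$ to all labels, so Lemma~\ref{walk} applies to these excursions.

Call a step $S_{(1)}$ a \emph{loop}. A loop at height $h$ stays at $h$ and has the single label $mh-1$. One excursion counted by $f(M)$ is built as follows. Begin with $U^{K+1}$. For $h=1,\dots,H$ in turn, take the required number of loops at $h$, followed when $h<H$ by $(UD)^{c-1}U$, where $c$ is the coefficient of $w^{mh}$. Finish with $D^{H+K}$.

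Let $B_M$ be the corresponding board. Apart from empty columns it does not depend on $K$, and it has $O(H(M+E))$ nonempty columns and levels. We may therefore fix $K$, of polynomial size, larger than $|B_M|$ for all $M$ in the range
\begin{equation}\label{range}
M_0\le M<M_0+2EH.
\end{equation}
For these $M$, the number $f(M)$ is the size of the class of $B_M$.

Define a \emph{skeleton} to be a loop-free excursion from $-K$ with maximum height $H$ whose labels are
\begin{equation}\label{skel}
\cL_0+\sum_{h=1}^H\gamma_hw^{mh-1}
\end{equation}
for some integers $\gamma_1,\dots,\gamma_H$. Let $d_h$ be the number of its visits to height $h$.

A skeleton crosses every gap $j$ with $-K\le j\le0$, and these crossings use up all its nonpositive labels. So each of these gaps is crossed upward exactly once, and every $S$-step ends at a positive height. All labels are congruent to $0$ or $-1$ modulo $m$, and there are no loops, so no step $S_\lambda$ with $\ell(\lambda)=1$ occurs. Thus every step crosses a gap.

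By (a), each gap is crossed at most $E$ times in each direction. Hence there are finitely many skeletons, and each has at most $EH$ steps of type $S$. Using (b) as well, we obtain
\begin{equation}\label{bounds}
1\le d_h\le2E\qquad\text{and}\qquad1\le\gamma_h\le M_0\qquad(1\le h\le H).
\end{equation}

\begin{lem}\label{poly}
For $M\ge M_0$ we have $f(M)=\phi(M)$, where
$$
\phi(M)=\sum_{\mathrm{skeletons}}\ \prod_{h=1}^H\binom{M-\gamma_h+d_h-1}{d_h-1}
$$
is a polynomial in $M$ of degree less than $2EH$.
\end{lem}
\begin{proof}
An excursion counted by $f(M)$ has the label $mH-1$ but not the label $mH$, so its maximum height is $H$. Its loops lie at heights $1,\dots,H$, and deleting them leaves a skeleton. Conversely, we obtain the labels $\cL_M$ from a skeleton by distributing $M-\gamma_h\ge0$ loops among the $d_h$ visits to each height $h$. This gives the formula, and the degree bound follows from~\eqref{bounds}.
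\end{proof}

\subsection{The constant term}

At $M=0$, the factor for $h$ in Lemma~\ref{poly} is $\prod_{i=1}^{d_h-1}(i-\gamma_h)/i$. This is $0$ if $1\le\gamma_h<d_h$, and is $(-1)^{d_h-1}$ if $\gamma_h=d_h$. Call a skeleton \emph{surviving} if $\gamma_h\ge d_h$ for $1\le h\le H$. Only surviving skeletons contribute to $\phi(0)$, and the next two lemmas determine them.

\begin{lem}\label{ones}
A surviving skeleton has $\gamma_h=d_h$ for all $h$. It begins with $U^{K+1}$, and each later step is $D$ or has the form $S_{(1,\dots,1)}$. If each $S$-step is recorded by its starting height $s$, ending height $t$, and final label $a$, then
\begin{equation}\label{delta}
\sum_{S\text{-steps}}\Delta(s,t,a)=\Delta^*.
\end{equation}
\end{lem}
\begin{proof}
Assign a \emph{position} to each label. The label for an upward crossing of gap $j$ has position $j$, and the final label of a step ending at $t$ has position $t$. Let $g_h$ be the number of labels with position $h$, and let $u_j$ be the number of $U$-steps from height $j$. Counting arrivals at $h\ge1$ gives $d_h=g_h+u_{h-1}$, since the $D$-steps into $h$ are as numerous as the upward crossings of gap $h$. Therefore
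$$
\varepsilon_h:=\gamma_h-g_h\ge u_{h-1}\ge0\qquad(1\le h\le H).
$$

By~\eqref{skel}, the labels with positive position are recorded by
\begin{equation}\label{pos}
\Delta^*-w^{m-1}+\sum_{h=1}^H(g_h+\varepsilon_h)w^{mh-1}.
\end{equation}
There are $\sum_{h\ge1}g_h$ of these labels. Setting $w=1$ and using (d) gives $\sum_h\varepsilon_h=1$. Let $\bar h$ be the unique index with $\varepsilon_{\bar h}=1$.

The sum of the same labels is $\sum_{h\ge1}mhg_h-\sum|\lambda|$, where the second sum is over the steps $S_\lambda$ of the skeleton. Differentiating~\eqref{pos} at $w=1$ and using (d) again, we find
$$
\sum_{h\ge1}g_h-\sum|\lambda|=m(\bar h-1).
$$
On the other hand, $\sum_{h\ge1}g_h=\sum_{j\ge1}u_j+\sum\ell(\lambda)-\theta$, where $\theta$ is the number of gaps $j\le0$ crossed by $S$-steps. Combining these equations yields
$$
m(\bar h-1)+\theta+\sum\bigl(|\lambda|-\ell(\lambda)\bigr)=\sum_{j\ge1}u_j\le\sum_{h\ge2}\varepsilon_h\le1.
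$$
All terms on the left are nonnegative and $m\ge2$, so $\bar h=1$. But then $\sum_{h\ge2}\varepsilon_h=0$. Hence $u_j=0$ for $j\ge1$, $\theta=0$, and every part of every $\lambda$ equals $1$.

Each gap $j\le0$ is crossed upward just once, and by a $U$-step, so the walk begins with $U^{K+1}$. Moreover $\varepsilon_h=u_{h-1}$, that is, $\gamma_h=d_h$, for all $h$. Finally,~\eqref{pos} has become $\Delta^*+\sum_{h\ge1}g_hw^{mh-1}$, and $g_h$ is now the number of $S$-steps with $s\le h\le t$. This gives~\eqref{delta}.
\end{proof}

\begin{lem}\label{rigid}
A surviving skeleton has exactly $E$ steps of type $S$. They go from $s_x$ to $t_y$, where $(x,y,x+y)$ runs over a numerical matching.
\end{lem}
\begin{proof}
By Lemma~\ref{ones}, an $S$-step from $s$ to $t$ has final label
$$
a=mt-k=(m-1)t+s-1,\qquad\text{where }k=t-s+1\ge2.
$$
Since $a$ is congruent to $0$ or $-1$ modulo $m$, we have $k\ge m$. Also $t\ge s+1$ gives $a\ge ms+m-2$. Thus
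\begin{equation}\label{inside}
ms\le a\le m(t-1).
\end{equation}
By~\eqref{order}, the reference triples satisfy~\eqref{inside} as well.

Take any triple satisfying~\eqref{inside}. The sum of the coefficients of $\Delta(s,t,a)$ in degrees at most $mj$ is $1$ if $a\le mj<mt$, and $0$ otherwise. The sum in degrees less than $mj$ is $-1$ if $ms\le mj\le a$, and $0$ otherwise. So by~\eqref{delta}, the numbers
$$
A_j=\#\{(s,t,a):a\le mj<mt\},\qquad A'_j=\#\{(s,t,a):ms\le mj\le a\}
$$
are the same whether we count $S$-steps or reference triples, with multiplicity.

The reference triples show that $A_j=0$ for $j<h^-$ and $A'_j=0$ for $j\ge h^+$. By~\eqref{inside}, an $S$-step is counted by $A_{\lceil a/m\rceil}$ and by $A'_{\lf a/m\rf}$. Hence every $S$-step, like every reference triple, satisfies
\begin{equation}\label{window}
m(h^--1)<a<mh^+.
\end{equation}
In both families, then, $A'_j$ counts the triples with $s\le j$ when $j<h^-$, and $A_j$ counts those with $t>j$ when $j\ge h^+$. So the starting heights of $S$-steps that lie below $h^-$ form the multiset $\{s_x:x\in X\}$, and the ending heights that lie above $h^+$ form $\{t_y:y\in Y\}$.

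By~\eqref{window} and~\eqref{sep}, the $E$ steps of type $S$ which start below $h^-$ all end above $h^+$. They cross every gap $j$ with $h^-\le j\le h^+$, and by (a) no other step can cross such a gap upward. Any further $S$-step would cross gap $\lceil a/m\rceil$ by~\eqref{inside}, and this gap is in that range by~\eqref{window}. So there are no further $S$-steps.

The two families thus have the same multiset of values $s$ and the same multiset of values $t$. Cancelling their contributions in~\eqref{delta} shows that the final labels are the numbers $mh_z-1$ for $z\in Z$. By~\eqref{add}, the sums $x+y$ make up $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Fix a numerical matching and consider the associated $E$ steps $S_{(1,\dots,1)}$ from $s_x$ to $t_y$. They are distinct, since their final labels are. Take any excursion consisting of $U^{K+1}$ followed by these steps and $D$-steps. It satisfies~\eqref{delta} by~\eqref{add}, so it is a skeleton with $\gamma_h=d_h$ for all $h$.

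In such an excursion the first $S$-step must be the unique one starting at height $1$. The others can follow in any order by~\eqref{order}, and the order determines the $D$-steps. So each numerical matching gives $(E-1)!$ surviving skeletons. By Lemmas~\ref{ones} and~\ref{rigid} there are no others.

Each surviving skeleton contributes $(-1)^{\sum_{h=1}^H(d_h-1)}$ to $\phi(0)$. This sign is the same for all of them, because $\sum_{h=1}^Hd_h=1+E+\sum_{y\in Y}t_y-\sum_{x\in X}s_x$. Therefore
$$
|\phi(0)|=(E-1)!\cdot(\text{the number of perfect matchings of }G).
$$
The boards $B_M$ for $M$ in the range~\eqref{range} can be constructed from $G$ in polynomial time. By Lemma~\ref{poly}, their $2EH$ class sizes determine $\phi(0)$ by interpolation, also in polynomial time. This completes the reduction.
\end{proof}

\section{$p,q$-hit numbers}\label{hit}

Let $B=(b_1,\dots,b_n)$ be a Ferrers board with $b_n\le mn$. Given an $m$-level placement $P$, cancel every cell which is in the same level as a rook and strictly to its right. Among the uncancelled cells of $B$, let $\alpha(P)$, $\beta(P)$, and $\epsilon(P)$ count those above a rook, below a rook, and in a column without a rook, respectively. Following~\cite{br,blrs}, put
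$$
r_{k,m}[B]=\sum_Pp^{\beta(P)-m(c_1+\dots+c_k)}q^{\alpha(P)+\epsilon(P)},
$$
where $P$ runs over placements of $k$ rooks and $c_1,\dots,c_k$ are the occupied columns. Let $[a]=(p^a-q^a)/(p-q)$ and $[a]\da_{k,m}=[a][a-m]\cdots[a-(k-1)m]$. The \emph{$p,q$-hit numbers} are defined by
\begin{equation}\label{hitdef}
\sum_{k=0}^nh_{k,n,m}[B]\,x^k=\sum_{k=0}^nr_{k,m}[B]\,[m(n-k)]\da_{n-k,m}\;p^{m\left(\binom{k+1}2+k(n-k)\right)}\prod_{i=n-k+1}^n\bigl(x-q^{mi}p^{m(n-i)}\bigr).
\end{equation}

Briggs and Remmel~\cite{br} proved that these are polynomials with nonnegative coefficients when $B$ is singleton. In~\cite[Section 9.3]{blrs} it is asked which other Ferrers boards have this property, and which have it after setting $p=1$. The second question is answered quickly by results of~\cite{blrs2}, and we include it for completeness.

\begin{thm}
Let $B=(b_1,\dots,b_n)$ be a Ferrers board with $b_n\le mn$.
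\begin{enumerate}
\item[(i)] All the $h_{k,n,m}[B]$ have nonnegative coefficients if and only if $B$ is singleton.
\item[(ii)] When $p=1$, all the $h_{k,n,m}[B]$ have nonnegative coefficients.
\end{enumerate}
\end{thm}
\begin{proof}
(i) Only necessity remains to be proved, so suppose the coefficients are nonnegative. Setting $x=q^{mn}$ in~\eqref{hitdef} kills the terms on the right with $k\ge1$, leaving
$$
\sum_{k=0}^nh_{k,n,m}[B]\,q^{mnk}=q^{|B|}[mn]\da_{n,m}.
$$
The right side is homogeneous in $p$ and $q$, say of degree $\delta$. Nothing cancels on the left, so $h_{k,n,m}[B]$ is homogeneous of degree $\delta-mnk$.

Next set $x=q^{m(n-1)}p^m$. The left side of~\eqref{hitdef} is again homogeneous of degree $\delta$, and so is the term $k=0$ on the right. The terms with $k\ge2$ vanish. The term $k=1$ is $r_{1,m}[B]$ times a nonzero homogeneous polynomial. Hence $r_{1,m}[B]$ is homogeneous.

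A single rook in column $c$ which cancels $\kappa$ cells contributes a monomial of degree $|B|-1-\kappa-mc$. For $c=n$ this degree is $|B|-1-mn$. If $B$ is not singleton, then some columns $c$ and $c+1$ both partly fill the same level. A rook at the top of column $c$ then has $\kappa<m(n-c)$, and so gives a larger degree. This contradicts homogeneity.

(ii) By~\cite[Sections 2 and 3]{blrs2}, there is a singleton board $B_S$ having the same number of cells as $B$ in each level, and the statistic $\alpha+\epsilon$ has the same distribution on the placements of $k$ rooks on $B$ and on $B_S$. Each level of $B_S$ has at most $mn$ cells, so $B_S$ also fits in $n$ columns and $n$ levels. At $p=1$ the two boards therefore have the same hit numbers, and the theorem of Briggs and Remmel applies.
\end{proof}

\section{Open questions}

\subsection{Integer roots for fixed $m$}

Theorems~\ref{main} and~\ref{minor} do not classify the individual boards whose polynomials happen to have integer roots. For example, when $m=1$, two columns with one and four cells and no row in common give $(x+2)^2$, although this board is not nested. Proposition~\ref{univ} rules out a description by forbidden minors when $m$ may vary. We do not know whether it remains true with $m=d$.

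\subsection{Approximate counting}

The proof of Theorem~\ref{sharp} uses exact interpolation, so it says nothing about approximation. Can the size of an $m$-level class be approximated to within a factor $1+\varepsilon$ in randomized time polynomial in $|B|$ and $1/\varepsilon$?

\end{document}
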